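# Spin Glass Overlap Barriers: Tails in All Dimensions and Lack of Self-Averaging in the Mean-Field Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

For Ising spin glasses with Gaussian couplings we study the depth $B=-\ln P_J(0)$ of the overlap distribution at the origin. On every lattice, including those in three and four dimensions, and at every temperature, the tail of $B$ is at most exponential on the scale of its median. For the Sherrington–Kirkpatrick model we prove that the time scale $e^B$ is non-self-averaging throughout the spin-glass phase: $B$ fluctuates by at least a power of the number of spins $N$. The mean of $B$ is $O(N^{2/3}\sqrt{\ln N})$, whereas every positive moment of $e^B$ grows exponentially with $N$. At low temperatures, barriers hidden from the overlap dominate the relaxation times of both the canonical and the multi-overlap dynamics of this model.

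## 1. Introduction

Below its freezing temperature a spin glass relaxes extremely slowly, and this is usually attributed to free-energy barriers between competing states [1]. No conventional order parameter distinguishes these states. The natural substitute is the Parisi overlap of two configurations,
$$q(s,s')=\frac1N\sum_{i=1}^N s_is_i' .$$
For a realization $J$ of the couplings, let $P_J(q)$ be the probability that two independent equilibrium configurations have overlap $q$. Deep minima of $P_J$ signal barriers.

Berg, Billoire and Janke [2] measured these barriers in the $\pm J$ Edwards–Anderson (EA) model in three and four dimensions, using the multi-overlap algorithm [3]. They reported that the barriers and the associated times do not self-average, that rare realizations dominate the mean time, and that barriers invisible in $q$ control the dynamics. Their times grew like a power of $N$, in contrast with the law $\exp(cN^{1/3})$ proposed for mean-field barriers [4]. Bittner and Janke [5] repeated the analysis for the Sherrington–Kirkpatrick (SK) model with up to 1024 spins. They again found a lack of self-averaging, and they fitted the barriers by a fat-tailed Fréchet distribution.

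These findings are numerical. Rigorous work on the SK model has established fluctuations of the order parameter [6], exponentially slow mixing from the worst initial state [7], and slow mixing from typical states [8]. To our knowledge, no published theorem describes how the depth of a minimum of $P_J$ varies between realizations.

We study the minimum at $q=0$, where the largest barriers of [2] were located, through
$$B=-\ln P_J(0).$$
Our main result is that in the SK model, at each inverse temperature $\beta>1$, there is $\gamma>0$ such that
$$\sup_a\ \mathbb P(a\le B\le a+w)\le C\,w\,N^{-\gamma}\qquad\text{for all } w\ge1. \tag{1}$$
Here $\mathbb P$ and $\mathbb E$ refer to the disorder. Any two fixed quantiles of $e^B$ therefore differ by a stretched-exponential factor.

The proof has two ingredients. First, $B$ with a small added noise has an increasing hazard rate, in the EA model as well as in the SK model. Second, in the SK model the exponential moments of $B$ dominate those of the free energy. The first ingredient converts this information on rare realizations into a statement about typical ones.

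Log-concavity of the disorder after gauge fixing was used for the free energy by Aronow and Lopatto [9] and in [10]. We apply that idea to a ratio of partition functions. The second ingredient rests on Kahane's interpolation [11], in the spirit of Talagrand's bounds for coupled replicas [12].

Section 2 defines the barriers, lists the results we quote and treats hidden barriers. Section 3 contains the results on the distribution of $B$. Section 4 summarizes and states what remains open.

## 2. Overview of Methods

Let $N\ge4$ be even. On a finite graph with $N$ sites put
$$H(s)=\beta\sum_{\langle ik\rangle}J_{ik}s_is_k,\qquad Z=\sum_s e^{H(s)},\qquad \mu(s)=e^{H(s)}/Z,$$
where the $J_{ik}$ are independent centered Gaussian variables. The Gaussian EA model lives on a hypercubic lattice. The SK model lives on the complete graph, with variance $1/N$.

In the SK case we add to $H$ an independent Gaussian constant of variance $\beta^2/2$. This does not change $\mu$, and it gives
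$$\mathbb E\,H(s)H(s')=\tfrac12\beta^2N\,q(s,s')^2 . \tag{2}$$
We write
$$Y=\sum_{q(s,s')=0}e^{H(s)+H(s')}=Z^2e^{-B},\qquad \sigma^2=\operatorname{Var}\ln Z,\qquad \Lambda(m)=\ln\mathbb E\,e^{m(\ln Z-\mathbb E\ln Z)} .$$
Both $\ln Z$ and $\ln Y$ are convex functions of the disorder. They are invariant under the gauge transformations $J_{ik}\to\eta_i\eta_kJ_{ik}$, $\eta_i=\pm1$, which also preserve the law of $J$.

The barrier of [2] is defined by a Markov chain on the $N+1$ values of $q$. The chain moves from $q$ to a neighboring value $q'$ with probability $\frac12\min(1,P_J(q')/P_J(q))$. If $\lambda_1$ is its second largest eigenvalue, then
$$\tau_B^q=\frac1{N(1-\lambda_1)},\qquad F_B^q=\ln\tau_B^q .$$
We call a realization *central* if $P_J(q)\ge e^{-B}P_J(q')$ whenever $0\le q\le q'$. This says that no minimum lies more than a factor $e^B$ below a peak beyond it. Every realization with a plain two-peak structure is central.

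**Lemma 1.** *For every realization,*
$$\frac{e^B-1}{N}\le\tau_B^q\le\frac1{2\min_qP_J(q)} . \tag{3}$$
*For a central realization with $B\ge\ln2$, one has $|F_B^q-B|\le\ln 2N$.*

*Proof.* The Dirichlet form of the chain is $\sum_ec_e(\nabla_ef)^2$, where $c_e$ is half the smaller value of $P_J$ at the ends of the bond $e$. The function $f=\operatorname{sign}q$ has variance $1-P_J(0)$ and Dirichlet form at most $P_J(0)$. This gives the lower bound.

Let $L_e$ and $R_e$ be the masses to the left and right of $e$. Cauchy–Schwarz along paths gives $\operatorname{Var}f\le N\sum_eL_eR_e(\nabla_ef)^2$, so $\tau_B^q\le\max_eL_eR_e/c_e$. Since $L_eR_e\le1/4$, the upper bound follows. For a central realization and a bond in $q\ge0$ we have $R_e\le2Ne^Bc_e$. By symmetry, $\tau_B^q\le2Ne^B$. ∎

We use the following results. Constants may depend on $\beta$ unless stated otherwise.

* **(R1)** [13] Integrating a log-concave function over some of its variables gives a log-concave function.
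* **(R2)** [14] If $f$ is a convex Lipschitz function of a Gaussian vector, then $\lambda\mapsto\lambda^{-1}\ln\mathbb Ee^{\lambda f}$, with value $\mathbb Ef$ at zero, is convex on the real line.
* **(R3)** [10] In the SK model with $\beta>1$, $\sigma^2\le CN^{1/3}$.
* **(R4)** [9] In the SK model with $\beta>1$, there are $c,\kappa,m_0>0$ such that, for large $N$,
$$\Lambda(m)\ge cNm^6\qquad\text{for } N^{-\kappa}\le m\le m_0 .$$
This is a weak form of the sixth-power moment bounds behind the tail estimates in Section 6 of [9]. The power was predicted in the physics literature; see [15].

The remaining two inputs concern the SK model and hold with probability tending to one.

* **(R5)** [7, proof of Theorem 1.1] There are absolute constants $c_0,\beta_0>0$ such that for $\beta>\beta_0$ some Hamming ball $D$, disjoint from $-D$, has an outermost shell $\partial D$ with $\mu(\partial D)\le e^{-c_0\beta N}\mu(D)$.
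* **(R6)** [16, 17] For fixed $u\in[0,1)$ and $\epsilon>0$, there are two configurations with overlap within $\epsilon$ of $u$, both with energy within $\epsilon N$ of the ground state.

These last two inputs settle the question of hidden barriers at low temperature. The multi-overlap algorithm samples $\pi(s,s')\propto\mu(s)\mu(s')W(q)$, with $W$ chosen to flatten the histogram of $q$. We require only that $W(q)P_J(q)$ be constant up to a factor $e^N$.

**Proposition 2.** *In the SK model with $\beta$ large enough, the following holds with probability tending to one. The overlap barrier satisfies $F_B^q\le2N$. Every reversible single-spin-flip dynamics, canonical or multi-overlap, has inverse spectral gap at least $e^{c_0\beta N/2}$.*

*Proof.* Apply (R6) on a grid of spacing $\epsilon$. Reversing at most $\epsilon N$ spins of one configuration, and its overall sign if necessary, then produces any prescribed value of $q$. With high probability the coupling matrix has norm at most 3, so the reversals change the energy by at most $6\sqrt\epsilon N$. Since $Z\le2^Ne^{\max H}$,
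$$\min_qP_J(q)\ge4^{-N}e^{-\beta(2\epsilon+6\sqrt\epsilon)N}\ge e^{-2N}$$
for small $\epsilon$. By (3), $F_B^q\le2N$.

It also follows that $\max W/\min W\le e^{3N}$. Hence (R5) gives
$$\pi(s\in\partial D)\le e^{(3-c_0\beta)N}\,\pi(s\in D).$$
Reversing both replicas preserves $\pi$, so $\pi(s\in D)\le1/2$. With the indicator of $\{s\in D\}$ as test function, the spectral gap is at most $2e^{(3-c_0\beta)N}$. The canonical case is the same argument with $\mu$ in place of $\pi$. ∎

## 3. Barrier Results

We describe the barriers by a slightly smoothed distribution function. Let $\xi$ be an independent logistic variable, $\mathbb P(\xi>x)=1/(1+e^x)$, and put
$$T=B+2\xi,\qquad S(t)=\mathbb P(T>t).$$
The smoothing is of order one for all $N$ and $\beta$. Since $\xi$ is symmetric, $\mathbb P(B>t)\le2S(t)$.

**Theorem 3.** *On every graph and at every temperature, $\ln S$ is concave. If $b$ is a median of $B$, then*
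$$S\big(u(b+8)\big)\le e^{-u/3}\qquad\text{for all }u\ge1. \tag{4}$$

*Proof.* Averaging over $\xi$ gives
$$S(t)=\mathbb E\,\frac1{1+e^{(t-B)/2}}=\mathbb E\,\frac{Z}{Z+e^{t/2}Y^{1/2}} .$$
Expand the numerator as a sum over configurations. The denominator is gauge invariant, so all $2^N$ terms have the same expectation. With $\mathbf 1$ the all-plus configuration,
$$S(t)=2^N\,\mathbb E\exp\Big[H(\mathbf 1)-\ln\big(e^{\ln Z}+e^{(t+\ln Y)/2}\big)\Big].$$
Here $H(\mathbf 1)$ is linear in the disorder, and the logarithm is jointly convex in the disorder and $t$. The Gaussian density is log-concave, so (R1) proves the first claim.

Since $B\ge0$,
$$S(-4)\ge\mathbb P(\xi>-2)>0.88,\qquad S(b+4)\le\tfrac12+\mathbb P(\xi>2)<0.62 .$$
As $\ln(0.88/0.62)>1/3$, the slope of $\ln S$ beyond $b+4$ is at most $-1/(3(b+8))$. The left side of (4) is thus at most $0.62\,e^{-(u-1)/3}\le e^{-u/3}$. ∎

The proof applies unchanged to $-\ln P_J(A)$, for any nonempty set $A$ of overlap values. It also applies to any symmetric log-concave density of the couplings.

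The constants in (4) are universal. Hence, when $b$ stays away from zero, every limit law of $B/b$ has a tail that is at most exponential. A Fréchet law, as fitted to $F_B^q$ in [5], cannot be the limit law of the central barrier in any dimension.

### 3.1 Lack of self-averaging

By Theorem 3 the hazard rate $h=-S'/S$ is nondecreasing. A heavy far tail therefore forces a small density at typical values.

**Lemma 4.** *On any graph, suppose that $\mathbb Ee^{rB}>2e^{rt_0}$ for some $r>0$ and $t_0\ge0$. Then for all $a$ and all $w\ge0$,*
$$\mathbb P(a\le B\le a+w)\le6r(w+4)+3S(t_0).$$

*Proof.* Suppose that $h(t_0)\ge2r$. Then $S(t)\le e^{-2r(t-t_0)}$ for $t\ge t_0$, and so $\mathbb Ee^{rT}\le2e^{rt_0}$. But Jensen's inequality gives $\mathbb Ee^{rT}\ge\mathbb Ee^{rB}$, a contradiction.

Thus the density $hS$ of $T$ is below $2r$ on $(-\infty,t_0]$. Since $\mathbb P(|\xi|\le1)>1/3$,
$$\tfrac13\,\mathbb P(a\le B\le a+w)\le\mathbb P(a-2\le T\le a+w+2)\le2r(w+4)+S(t_0).\qquad∎$$

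In the SK model the heavy tail is inherited from the free energy. The reason is that two orthogonal configurations have independent energies, so a realization with an unusually large $Z$ rarely has two orthogonal states of that weight.

**Lemma 5.** *In the SK model, for every $\beta$ and $0<m\le1$,*
$$\ln\mathbb Ee^{3mB}\ge3\Lambda(m). \tag{5}$$

*Proof.* Let $H',H''$ be independent copies of $H$. For an orthogonal pair $a=(s,s')$ put
$$U_a=H(s)+H(s'),\qquad V_a=H'(s)+H''(s').$$
For a second such pair $\tilde a=(\tilde s,\tilde s')$, equation (2) gives
$$\Delta_{a\tilde a}:=\mathbb EU_aU_{\tilde a}-\mathbb EV_aV_{\tilde a}=\tfrac12\beta^2N\big(q(s,\tilde s')^2+q(s',\tilde s)^2\big)\ge0 .$$
Orthogonality gives $\Delta_{aa}=0$.

Let $Y_\theta=\sum_a\exp(\sqrt\theta\,U_a+\sqrt{1-\theta}\,V_a)$, and let $p_a$ be the share of the term $a$ in this sum. Gaussian integration by parts yields
$$\frac{d}{d\theta}\mathbb EY_\theta^m=\frac m2\,\mathbb E\Big[Y_\theta^m\Big(\sum_a\Delta_{aa}p_a-(1-m)\sum_{a,\tilde a}\Delta_{a\tilde a}p_ap_{\tilde a}\Big)\Big]\le0 .$$
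Now $Y_1=Y$, while $Y_0$ is at most a product of two independent copies of $Z$. Hence $\mathbb EY^m\le(\mathbb EZ^m)^2$.

Apply Hölder's inequality to the identity $Z^{3m/2}=(Y^m)^{3/4}(e^{3mB})^{1/4}$. Taking logarithms gives
$$\Lambda(3m/2)\le\tfrac32\Lambda(m)+\tfrac14\ln\mathbb Ee^{3mB}.$$
By (R2), $\Lambda(m)/m$ is convex and vanishes at zero. Therefore $\Lambda(3m/2)\ge\frac94\Lambda(m)$, and (5) follows. ∎

The proof of the main result uses the bound (6) on $\mathbb EB$, which is derived independently in Section 3.2.

**Theorem 6.** *In the SK model with $\beta>1$, inequality (1) holds for every $0<\gamma<\min(\kappa,1/15)$.*

*Proof.* Take $t_0=N^{2/3}\ln^3N$ and $m=N^{-\gamma}$. By (6), $b\le2\,\mathbb EB\le CN^{2/3}\sqrt{\ln N}$. Hence (4) gives $S(t_0)\le e^{-c\ln^2N}$ for large $N$.

By (R4),
$$\frac{\Lambda(m)}{mt_0}\ge\frac{cN^{1/3-5\gamma}}{\ln^3N}\longrightarrow\infty ,$$
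and $mt_0\to\infty$ as well. Lemma 5 now gives $\mathbb Ee^{3mB}>2e^{3mt_0}$ for large $N$. Lemma 4 with $r=3m$ proves (1). ∎

Lemma 1 gives two consequences for the barrier $F_B^q$ itself.

* Taking $a=0$ in (1), we have $F_B^q\ge N^{\gamma'}$ with probability tending to one, for every $\gamma'<\gamma$. The power law for $\tau_B^q$ found on finite-dimensional lattices thus fails in the mean-field model.
* The probability that a realization is central and has $F_B^q$ in a given interval of length $w$ is $O((w+\ln N)N^{-\gamma})$.

### 3.2 Finite-size scaling behavior

Typical and averaged times have different growth laws.

**Theorem 7.** *In the SK model with $\beta>1$,*
$$\mathbb EB\le CN^{2/3}\sqrt{\ln N}. \tag{6}$$
*For every $r>0$ there is $c(r)>0$ such that, for large $N$,*
$$\mathbb Ee^{rB}\ge e^{c(r)N},\qquad \mathbb E(\tau_B^q)^r\ge e^{c(r)N}. \tag{7}$$

*Proof.* The first bound in (7) follows from (5) and (R4) with $m=\min(r/3,m_0,1)$. The second follows from the first and (3), after decreasing $c(r)$. We prove (6) in three steps.

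*Step 1: an exponential moment of the free energy.* This is a variant of Proposition 5.1 of [9]. Let $G$ be an independent standard Gumbel variable. By gauge symmetry, $X=\ln Z+G$ has density
$$\mathbb E\big[Ze^{-u}\exp(-Ze^{-u})\big]=2^N\,\mathbb E\exp\Big[H(\mathbf 1)-u-\sum_se^{H(s)-u}\Big].$$
By (R1) this is log-concave in $u$.

A log-concave variable deviates from its mean by more than $x$ standard deviations with probability at most $e^{1-x}$ [18]. The standard deviation of $X$ is at most $\sigma+2$. For
$$m=\frac1{6(\sigma+2)},$$
Jensen's inequality and this tail bound give
$$e^{\Lambda(2m)}\le\mathbb Ee^{2m(X-\mathbb EX)}\le\tfrac32e^{1/3}<e .$$

*Step 2: configurations orthogonal to a fixed one.* For a configuration $v$ let $A_v=\{s:q(s,v)=0\}$ and
$$w_v=\ln\sum_{s\in A_v}e^{H(s)}-\mathbb E\ln Z .$$
By gauge symmetry all $w_v$ have the same law. By (R2), the function $\psi(\lambda)=\lambda^{-1}\ln\mathbb Ee^{\lambda w_v}$ is convex.

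The restricted sum is at most $Z$, so Step 1 gives $\psi(2m)\le1/(2m)$. In the other direction, since $m\le1$,
$$2^{-N}\sum_v\mu(A_v)^m\ge2^{-N}\sum_v\mu(A_v)=2^{-N}\binom N{N/2}\ge\frac1{N+1}.$$
Multiply by $e^{m(\ln Z-\mathbb E\ln Z)}$, take expectations and use $\Lambda(m)\ge0$. This gives $\psi(m)\ge-\ln(N+1)/m$.

Put $\ell=1+\ln(N+1)$. Extrapolating from the points $m$ and $2m$, convexity gives for every $\lambda>0$
$$\psi(-\lambda)\ge\Big(2+\frac\lambda m\Big)\psi(m)-\Big(1+\frac\lambda m\Big)\psi(2m)\ge-\Big(2+\frac\lambda m\Big)\frac\ell m .$$
This is a small-deviation bound of the type due to Paouris and Valettas [19].

*Step 3: the least favorable configuration.* We have $P_J(0)=\sum_v\mu(v)\mu(A_v)\ge\min_v\mu(A_v)$. Therefore
$$\mathbb EB\le\mathbb E\max_v(-w_v)\le\frac1\lambda\ln\sum_v\mathbb Ee^{-\lambda w_v}=\frac{N\ln2}\lambda-\psi(-\lambda).$$
Choose $\lambda=m\sqrt{N/\ell}$ and use $\ell\le N$. Then
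$$\mathbb EB\le\frac{4\sqrt{N\ell}}m=24(\sigma+2)\sqrt{N\ell}.$$
Together with (R3) this proves (6). ∎

The typical value of $e^B$ is thus subexponential, while each of its positive moments is exponential. Rare realizations dominate the mean, as observed numerically in [2].

Input (R3) can be replaced by the earlier bound $\sigma^2\le CN^{7/15}$ of [9, Theorem 1.4]. The exponent $2/3$ in (6) then becomes $11/15$, and Theorem 6 holds with $4/75$ in place of $1/15$.

Theorem 6 shows that $e^B$ divided by its median does not collapse to a point. References [2, 5] also make the stronger claim that the barrier divided by its median does not collapse. We obtain a partial result of this kind in terms of the averaged distribution.

**Proposition 8.** *In the SK model let $K=-\ln\mathbb EP_J(0)$, and let $t_p$ be the $p$-quantile of $B+\xi$. If $t_{1/2}>0$, then*
$$\frac{t_{1/2}-t_{1/4}}{t_{1/2}}\ge\frac{\ln2}{K+\ln2}.$$

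*Proof.* Put
$$g(t)=\mathbb P(B+\xi\le t)=\mathbb E\,\frac{Y}{Y+e^{-t}Z^2}.$$
Gauge transformations and site permutations together act transitively on orthogonal pairs. Expanding the numerator therefore shows that $g(t)$ is a constant multiple of
$$\mathbb E\,\frac{e^{H(s)+H(s')}}{Y+e^{-t}Z^2}$$
for one fixed orthogonal pair. The logarithm of the denominator is jointly convex in the disorder and $t$, so $\ln g$ is concave by (R1). Also $g(0)\ge\frac12e^{-K}$.

If $t_{1/4}\le0$, there is nothing to prove. Otherwise, comparing the slopes of $\ln g$ on $[0,t_{1/4}]$ and $[t_{1/4},t_{1/2}]$ gives
$$\frac K{t_{1/4}}\ge\frac{\ln2}{t_{1/2}-t_{1/4}},$$
which rearranges to the claim. ∎

If the averaged probability $\mathbb EP_J(0)$ is at least an inverse power of $N$, the relative width is therefore at least of order $1/\ln N$. This hypothesis is expected to hold, but we have not proved it.

## 4. Summary and Conclusions

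In the SK model we have proved counterparts of three numerical findings of [2]. Throughout the spin-glass phase the central time scale $e^B$ is non-self-averaging, with stretched-exponential variation between realizations, and its moments are dominated by rare realizations. At low enough temperature, hidden barriers control the canonical and multi-overlap relaxation times.

For the Gaussian EA model in three and four dimensions, Theorem 3 constrains the distribution of the depth at every overlap and excludes fat tails. Lemma 4 reduces the lack of self-averaging of $e^B$ to a lower bound on one of its moments.

The results fall short of the numerical claims in four respects.

* We do not prove that moment bound for nearest-neighbor interactions, so their lack of self-averaging remains open. The $\pm J$ distribution is not covered.
* Inequality (1) transfers from $B$ to $F_B^q$ only for central realizations, and we do not show that these are typical.
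* A lack of self-averaging of $B/b$ is obtained only conditionally and up to a logarithm.
* Proposition 2 concerns relaxation times, whereas [2] measured the multi-overlap dynamics by round-trip times in $q$.

Our bounds also leave open whether the mean-field overlap barrier has the exponent $1/3$ reported in [5].
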